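\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amsthm,amssymb,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pd}{\partial}
\newcommand{\Con}{\operatorname{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Media that preserve quasiconvexity]{Media that preserve quasiconvexity in the homogenization of viscous Hamilton-Jacobi equations}
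\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kosygina and Yilmaz found that the homogenization of a viscous Hamilton-Jacobi equation can destroy the quasiconvexity of the Hamiltonian, and they asked which stationary ergodic media prevent this. We show that a one-dimensional medium preserves the quasiconvexity of all Hamiltonians generated by it if and only if it has arbitrarily long, almost flat stretches. In dimension $d\ge2$ such stretches no longer suffice. For \emph{every} nonconstant potential $V$ that is periodic, almost periodic, laminar, or has a finite range of dependence, some Hamiltonian $G(p)+V(x)$ loses quasiconvexity. More generally, a nonconstant potential can preserve quasiconvexity only if it contains ``highways'' in every direction, and highways at the top level of $V$ do restore it. We also answer the second question of Kosygina and Yilmaz: the inf-sup formula for the effective Hamiltonian holds, without any convexity, whenever the equation homogenizes.
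\end{abstract}

\maketitle

\section{Introduction}

We study the behavior, as $\epsilon\downarrow0$, of solutions to
\begin{equation}\label{eq:HJ}
\pd_tu^\epsilon=\epsilon\Delta_xu^\epsilon+H\left(D_xu^\epsilon,\frac x\epsilon,\omega\right),\quad (t,x)\in(0,\infty)\times\R^d,
\end{equation}
where $H(p,x,\omega)$ is superlinear in $p$ and stationary ergodic in $x$. The equation \emph{homogenizes} if there is a continuous nonrandom $\ol H$ such that, almost surely and for all uniformly continuous initial data, $u^\epsilon$ converges locally uniformly to the solution of $\pd_t\ol u=\ol H(D_x\ol u)$ with the same data. Our subject is the case where $H$ is \emph{quasiconvex}, meaning that its sublevel sets in $p$ are convex.

When $H$ is convex, \eqref{eq:HJ} homogenizes, $\ol H$ is convex, and $\ol H$ is given by an inf-sup formula \cite{LS05,KRV,LS10}. For equations without the Laplacian, this theory extends to quasiconvex $H$, and $\ol H$ is then quasiconvex \cite{DS09,AS}. Kosygina and Yilmaz \cite{KY23} discovered that viscosity changes the picture. For suitable quasiconvex $G$, they designed a periodic potential $V$ such that the effective Hamiltonian of $G(p)+V(x)$ is not quasiconvex. This loss has consequences for homogenization itself. Jin \cite{Jin} recently combined it with the saddle point mechanism of \cite{Zil,FS} to obtain, for each $d\ge2$, a quasiconvex $H$ for which \eqref{eq:HJ} does not homogenize.

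There are also positive results in one dimension. Quasiconvexity survives if the diffusion coefficient vanishes somewhere \cite{Dav24}. It also survives for $G(p)+V(x,\omega)$ if $V$ satisfies the \emph{hill condition}, that is, if $V$ stays close to its supremum on arbitrarily long intervals \cite{Y21}. The contrast with the periodic examples led to two questions in \cite{KY23}.
\begin{enumerate}[(Q1)]
\item Which stationary ergodic media preserve quasiconvexity?
\item In such media, does the inf-sup formula remain valid for quasiconvex $H$?
\end{enumerate}

For $d=1$ we answer (Q1) by a necessary and sufficient condition (Theorem \ref{thm:1d}). What matters about a hill turns out to be its flatness, not its height. A medium preserves the quasiconvexity of all Hamiltonians generated by it exactly when it has arbitrarily long, almost flat stretches at some level.

For $d\ge2$ the answer is different (Theorem \ref{thm:multi}). In each of the standard classes of media, \emph{only the constants} preserve quasiconvexity. This includes potentials built from independent random variables, which typically satisfy the hill condition. Thus the phenomenon of \cite{KY23} does not depend on a specially designed potential. It occurs for every nonconstant potential that lacks, in at least one direction, a long-range structure which we call a highway. Some assumption of this kind is needed (Proposition \ref{prop:cyl}).

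The answer to (Q2) is affirmative in every dimension, and it needs neither quasiconvexity nor any assumption on the medium (Theorem \ref{thm:infsup}).

Two parts of (Q1) are not settled here. For general ergodic media in $d\ge2$ we give a necessary condition and a sufficient one, and they do not coincide. For $d=1$, one may also freeze $V$ and allow only the Hamiltonians $G(p)+V(x,\omega)$. In this narrower class our condition is sufficient, and it is necessary for periodic $V$, but it is not necessary in general (Remark \ref{rem:frozen}).

\section{Results}\label{sec:results}

\subsection{Notation and standing assumptions}

Let $(\Omega,\mathcal F,\P)$ be a standard probability space with a jointly measurable, measure-preserving, ergodic group $(\tau_x)_{x\in\R^d}$. A measurable $F$ is \emph{stationary} if $F(x+y,\omega)=F(x,\tau_y\omega)$. We usually omit $\omega$ and write $\E F$ for $\E[F(0)]$. We write $B_r$ for the open ball of radius $r$ about $0$, and $s_\pm=\max\{\pm s,0\}$.

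A Hamiltonian is \emph{admissible} if it is stationary and there are nonrandom $\alpha,\beta>0$ and $\gamma>1$ such that
\begin{equation}\label{eq:H}
\begin{aligned}
&\alpha|p|^\gamma-1/\alpha\le H(p,x)\le\beta(|p|^\gamma+1),\\
&|H(p,x)-H(p,y)|\le\beta(|p|^\gamma+1)|x-y|,\\
&|H(p,x)-H(q,x)|\le\beta(|p|+|q|+1)^{\gamma-1}|p-q|.
\end{aligned}
\end{equation}
All Hamiltonians in our statements, including the $x$-independent ones denoted by $G$, are admissible.

A \emph{medium}, or \emph{potential}, is a stationary $V:\R^d\times\Omega\to\R$ that is bounded and Lipschitz in $x$, uniformly in $\omega$. Periodic and almost periodic functions are included in the usual way. The \emph{hull} $X$ of $V$ is the support of its law in the topology of locally uniform convergence. It is compact and translation invariant, and we may assume that $V(\cdot,\omega)\in X$ for all $\omega$. We say that $H$ is \emph{generated by $V$} if
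\[ H(p,x,\omega)=\cH\big(p,V(x+\cdot\,,\omega)\big)\quad\text{for a continuous }\cH:\R^d\times X\to\R. \]

Theorem \ref{thm:infsup} will allow a possibly degenerate diffusion $A=\Sigma\Sigma^T$, where $\Sigma$ is a stationary matrix field whose Frobenius norm and Lipschitz constant are bounded by a nonrandom $\Lambda$. Elsewhere $A$ is the identity. For $\theta\in\R^d$, set
\[ \cL_\theta[w]=\tr(A(x)D^2w)+H(\theta+Dw,x). \]
Inequalities are meant in the viscosity sense \cite{CIL}. Thus $\cL_\theta[w]\le\lambda$ is tested with smooth functions touching $w$ from below, and $\cL_\theta[w]\ge\lambda$ with functions touching from above.

\subsection{Previous results that we use}\label{ss:prev}

The problem $\pd_tu=\cL_\theta[u]$, $u(0,\cdot)=0$, has a unique uniformly continuous solution $u_\theta$. It is stationary, it is Lipschitz in $x$ with a nonrandom constant, and
\begin{equation}\label{eq:C0}
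|u_\theta(t,x)|\le C_0t,\quad\text{where } C_0=\sup|H(\theta,\cdot,\cdot)|;
\end{equation}
see \cite[Theorem 2.8]{DK17}, \cite[Theorem 3.2]{D19} and \cite[Proposition 2.1]{Jin}. The comparison principle holds between $u_\theta$ and supersolutions that are bounded below, or subsolutions that are bounded above, on bounded time intervals \cite[Proposition 1.4]{D19}. By ergodicity,
\[ H^+(\theta)=\limsup_{t\to\infty}\frac{u_\theta(t,0)}t\quad\text{and}\quad H^-(\theta)=\liminf_{t\to\infty}\frac{u_\theta(t,0)}t \]
are almost surely constant. Homogenization holds if and only if $H^+=H^-$ on $\R^d$, and this function is then $\ol H$ \cite[Theorem 3.1 and Section 4]{DK17}. For $d=1$, equation \eqref{eq:HJ} homogenizes for every admissible $H$ (\cite{Dav23}, \cite[Corollary 2.2 and Remark 2.3]{KY24}).

We say that a quasiconvex $H$ \emph{loses quasiconvexity} if
\begin{equation}\label{eq:loss}
H^-(\theta_2)>\max\{H^+(\theta_1),H^+(\theta_3)\}\quad\text{for some $\theta_1,\theta_3\in\R^d$ and $\theta_2\in[\theta_1,\theta_3]$.}
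\end{equation}
If \eqref{eq:HJ} homogenizes, this says exactly that $\ol H$ is not quasiconvex. In any case, it rules out homogenization to a quasiconvex $\ol H$.

\subsection{The characterization in one dimension}

We say that $V$ satisfies the \emph{plateau condition} if
\begin{equation}\label{eq:P}
\P\Big(\osc_{B_L}V\le h\Big)>0\quad\text{for all $h,L>0$.}
\end{equation}
By compactness, this is equivalent to $X$ containing a constant function. The hill condition is the special case in which that constant is $\sup V$.

\begin{theorem}\label{thm:1d}
Let $d=1$ and let $V$ be a medium. The following are equivalent.
\begin{enumerate}[(a)]
\item $V$ satisfies the plateau condition.
\item $\ol H$ is quasiconvex for every quasiconvex $H$ generated by $V$.
\item $\ol H$ is quasiconvex for every quasiconvex $H$ of the form $\cH(p,V(x))$ with $\cH$ continuous on $\R^2$.
\item $\ol H$ is quasiconvex for every $H$ of the form $G(p)+\mathcal W(V(x+\cdot))$ with $G$ smooth and quasiconvex and $\mathcal W\in\Con(X)$.
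\end{enumerate}
Moreover, if $V$ is periodic and nonconstant, then $G(p)+V(x)$ loses quasiconvexity for some smooth quasiconvex $G$.
\end{theorem}

\subsection{Higher dimensions}

The implication (c)$\Rightarrow$(a) holds in every dimension (Proposition \ref{prop:pointwise}). For $d\ge2$, however, the plateau condition is far from sufficient.

Fix a unit vector $e$ and write $F_\ell(x)=\frac1\ell\int_0^\ell F(x+se)\,ds$. Call a point $x$ \emph{$(\ell,\delta)$-atypical} if $|F_\ell(x)-\E F|\ge\delta$ for $F=V$ or for $F=|V-\E V|$. Let $\cB=\cB(\ell,\delta,M)$ be the open $M\ell$-neighborhood of the set of these points. We say that $V$ has \emph{no highways in direction $e$} if the following holds. For every $\delta\in(0,1)$ there is an $R\ge1$ such that, for every $M\ge1$, there is an $\ell\ge1$ with
\begin{equation}\label{eq:NH}
\sup_{T\ge0}\ \sup_{z}\int_0^T\big(\one_{\cB}(z(t))-\delta-R|\dot z(t)-e|\big)\,dt<\infty\quad\text{almost surely,}
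\end{equation}
where $z$ ranges over Lipschitz paths with $z(0)=0$. In words, a long path that is nearly parallel to $e$ spends only a small fraction of its time near atypical points.

\begin{theorem}\label{thm:multi}
Let $d\ge2$ and let $V$ be a nonconstant potential with no highways in some direction. Then there is a quasiconvex $G$ such that $G(p)+V(x,\omega)$ loses quasiconvexity. This applies to every nonconstant potential that
\begin{enumerate}[(a)]
\item is periodic or Bohr almost periodic, or
\item is laminar, i.e., depends only on $x\cdot e$ for some unit vector $e$, or
\item has a finite range of dependence.
\end{enumerate}
\end{theorem}

In particular, in every dimension, a periodic potential preserves quasiconvexity only if it is constant. By (b), the one-dimensional potentials of \cite{Y21} stop preserving quasiconvexity once they are regarded as potentials on $\R^2$. In the other direction, hills that extend along whole lines do preserve it.

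\begin{proposition}\label{prop:cyl}
Let $d\ge2$ and let $V^*$ be the essential supremum of $V(0)$. Suppose that, almost surely and for every $r>0$, the lines on whose $r$-neighborhood $V\ge V^*-1/r$ have a dense set of directions. Then, for every quasiconvex $G$, equation \eqref{eq:HJ} with $H=G+V$ homogenizes, and $\ol H=G+V^*$.
\end{proposition}

For an example, take an isotropic Poisson process of lines $\mathsf L_i$ and independent, identically distributed radii $r_i$ that are unbounded and have a finite moment of order $d-1$. The potential $V(x)=\sup_i\min\{1,(r_i+1-\dist(x,\mathsf L_i))_+\}$ is nonconstant and mixing, and it satisfies the hypothesis.

\subsection{The inf-sup formula}

Let $\mathcal S$ be the set of Lipschitz functions $w$ on $\R^d$ with $w(x)/|x|\to0$ as $|x|\to\infty$. We write $\sup_x\cL_\theta[w]$ for the least $\lambda$ such that $\cL_\theta[w]\le\lambda$ on $\R^d$, and define $\inf_x\cL_\theta[w]$ similarly.

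\begin{theorem}\label{thm:infsup}
Let $d\ge1$, let $A$ be as above, and let $H$ be any admissible Hamiltonian. For $\theta\in\R^d$, $\lambda_-<H^-(\theta)$ and $\lambda_+>H^+(\theta)$, there is a stationary $v$, Lipschitz with a nonrandom constant, such that almost surely
\begin{equation}\label{eq:approx}
v\in\mathcal S\quad\text{and}\quad\lambda_-\le\cL_\theta[v]\le\lambda_+\ \text{ on }\R^d.
\end{equation}
If $A$ is the identity, then $v\in\Con^2(\R^d)$. Consequently, almost surely,
\begin{equation}\label{eq:infsup}
H^+(\theta)=\inf_{w\in\mathcal S}\sup_x\cL_\theta[w]\quad\text{and}\quad H^-(\theta)=\sup_{w\in\mathcal S}\inf_x\cL_\theta[w].
\end{equation}
In particular, both formulas give $\ol H$ whenever the equation homogenizes.
\end{theorem}

The first formula is the one known for convex $H$ \cite{LS05,LS10}. The introduction of the preprint \cite{KY23} argues that such a formula would force $\ol H$ to be quasiconvex. This is not so for \eqref{eq:infsup}, because the sum of $\Delta w$ and a quasiconvex function of $Dw$ need not be quasiconvex in $w$.

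When the equation homogenizes, the functions in \eqref{eq:approx} are approximate correctors. These were constructed for inviscid quasiconvex equations on the line in \cite{DS09}, and their existence in higher dimensions was asked about in \cite{DS12}. Exact correctors need not exist \cite{LS03}; see \cite{CS} for cases in which they do.

\section{Outline of the proofs}

This section is informal and is not used later.

\subsection{One dimension}

If $\ol H$ is not quasiconvex, then Theorem \ref{thm:infsup} gives three bounded functions $f_1<f_2<f_3$ such that $f'+H(f,x)$ stays below some level for $f_1$ and $f_3$, and above it for $f_2$. On a plateau the equation is autonomous, and quasiconvexity then forces $f_2-f_1$ or $f_3-f_2$ to change at a linear rate. This cannot go on for long.

Without plateaus, the medium oscillates on every interval of some fixed length. If the Hamiltonian is multiplied by a small constant, viscosity dominates on such intervals, and $\ol H$ is close to a spatial average. Averages of quasiconvex functions need not be quasiconvex. For separable Hamiltonians the average is a convolution, and our construction is guided by Ibragimov's observation \cite{Ibr} that convolution with a law that is not log-concave can destroy unimodality.

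\subsection{Higher dimensions}

Now $V$ is given and may have plateaus, so a different mechanism is needed. We take $G$ to be homogeneous of degree zero on a large part of a cone, so that its level curves in the $(p_1,p_2)$-plane are rays. For such a $G$, multiplying $\theta$ by a constant has the same effect as multiplying the viscosity by that constant. A single ray therefore sees all viscosities. Far from the vertex, $V$ is averaged out before the nonlinearity acts. Close to the vertex the equation is almost inviscid, and Jensen's inequality makes the effective value strictly larger. Still closer to the vertex, a small change of $\theta$ makes $G$ very negative. This gives three collinear points as in \eqref{eq:loss}. The absence of highways lets us repair the test functions in the regions where $V$ does not average.

\section{Test functions and approximate correctors}

\subsection{Test functions}

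All bounds on $H^\pm$ come from the following standard fact.

\begin{lemma}\label{lem:test}
Fix $\omega$ and let $w$ be Lipschitz. If $\liminf_{|x|\to\infty}w(x)/|x|\ge0$ and $\cL_\theta[w]\le\lambda$, then $\limsup_{t\to\infty}u_\theta(t,0)/t\le\lambda$. If $\limsup_{|x|\to\infty}w(x)/|x|\le0$ and $\cL_\theta[w]\ge\lambda$, then $\liminf_{t\to\infty}u_\theta(t,0)/t\ge\lambda$.
\end{lemma}

\begin{proof}
In the first case, for $\delta\in(0,1)$, the function $w+\delta\sqrt{1+|x|^2}+C_\delta+(\lambda+C\delta)t$ is a supersolution with nonnegative initial values, for suitable $C_\delta$ and a constant $C$ independent of $\delta$. Compare it with $u_\theta$, and let $t\to\infty$ and then $\delta\downarrow0$. The second case is symmetric.
\end{proof}

Fix a smooth radial probability density $\rho$ that is positive on $B_1$ and zero elsewhere. Let $\Gamma$ be the fundamental solution of $\Delta$ and put $k=\Gamma*\rho-\Gamma$. Then $\Delta k=\rho-\delta_0$, both $k$ and $Dk$ are integrable, and $k$ vanishes outside $B_1$ by the mean value property. Set
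\[ \rho_r(x)=r^{-d}\rho(x/r),\qquad k_r(x)=r^{2-d}k(x/r),\qquad c_0=1+\|D\rho\|_{L^1}+\|Dk\|_{L^1}. \]
For a bounded Lipschitz $F$, the function $k_r*F$ is bounded and of class $\Con^2$, and
\begin{equation}\label{eq:kernel}
\Delta(k_r*F)+F=\rho_r*F,\qquad|D(k_r*F)|\le c_0r\|F\|_\infty.
\end{equation}

\subsection{Proof of Theorem \ref{thm:infsup}}

Fix $\theta$ and write $u=u_\theta$. We begin with a familiar use of the ergodic theorem; compare \cite{LS10,AS}.

\begin{lemma}\label{lem:dense}
\begin{enumerate}[(i)]
\item A stationary function that is Lipschitz with a nonrandom constant belongs to $\mathcal S$ almost surely.
\item Let $\lambda>H^+(\theta)$. Almost surely, for every $R>0$ there is a $T_0$ such that $u(t,x)\le\lambda t$ whenever $t\ge T_0$ and $|x|\le Rt$. The symmetric statement holds for $\lambda<H^-(\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_n$ be events with $\P(E_n)\to1$. Given $\delta\in(0,1)$, choose $n$ with $\P(E_n^c)<(\delta/2)^d$. By the ergodic theorem, almost surely and for all large $r$, the set $\{y\in B_{2r}:\tau_y\omega\notin E_n\}$ has smaller volume than $B_{\delta r}$. Hence every point of $\ol{B_r}$ is within $\delta r$ of some $y$ with $\tau_y\omega\in E_n$.

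For (i), call the function $v$ and take $E_n=\{|v(0)|\le n\}$. For (ii), take $E_n=\{u(t,0)\le\lambda't\text{ for all }t\ge n\}$ with $H^+(\theta)<\lambda'<\lambda$, and $r=Rt$. In both cases, conclude using the Lipschitz bound and the arbitrariness of $\delta$.
\end{proof}

We will solve an equation whose discount term saturates at the levels $\lambda_\pm$. The monotone construction of a stationary solution is in the spirit of Loynes \cite{Loy}.

\smallskip

\textbf{Step 1: Approximation.} Let $\zeta(s)=\min\{\max\{s,\lambda_-\},\lambda_+\}$. For $\kappa=(\kappa_1,\kappa_2)\in(0,1]^2$, put
\[ \zeta_\kappa(s)=\zeta(s)+\kappa_1(s-\lambda_+)_+-\kappa_2(\lambda_--s)_+. \]
Let $K$ be the constant of Lemma \ref{lem:lip}, enlarged so that $|D_xu|\le K$. Choose $N$ such that $H\le N$ for $|p|\le|\theta|+K+1$. Let $\cL^N$ be the operator $\cL_\theta$ with $H$ replaced by the globally Lipschitz function $\min\{H,N\}$. Note that $u$ also solves $\pd_tu=\cL^N[u]$.

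By Lemma \ref{lem:lip}, the equation
\begin{equation}\label{eq:vk}
\cL^N[v_\kappa]=\zeta_\kappa(v_\kappa)\quad\text{on }\R^d
\end{equation}
has a unique bounded continuous solution, which is $K$-Lipschitz. By uniqueness and stability, $v_\kappa$ depends continuously on $(\Sigma,H)$ in the topology of locally uniform convergence. It is therefore measurable and stationary. By comparison, it is nonincreasing in $\kappa_1$ and nondecreasing in $\kappa_2$.

\smallskip

\textbf{Step 2: A barrier.} We claim that, almost surely, there is a continuous $w\ge0$ such that $w(x)\to\infty$ as $|x|\to\infty$ and $\cL^N[w]\le\lambda_+$.

Choose $\mu$ and $\eta>0$ with $H^+(\theta)<\mu-\eta$ and $\mu+\eta<\lambda_+$. Let $C_1=C_0+|\mu|+1$, so that $|u-\mu t|\le C_1t$ by \eqref{eq:C0}. For $\delta\in(0,1)$ and $M\ge1$, define
\[ T(x)=\delta\sqrt{M^2+|x|^2},\qquad\Psi(t,x)=\frac{t^2}{T(x)}+C_1^2T(x),\qquad w(x)=\min_{t\ge0}\{u(t,x)-\mu t+\Psi(t,x)\}. \]
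Then $w$ is continuous and $w\ge\frac34C_1^2T$. We have $|DT|+|D^2T|+|DT|^2/T\le C\delta$. Hence
\begin{equation}\label{eq:Psi}
|D_x\Psi|+|D_x^2\Psi|\le C\delta\quad\text{when }0\le t\le C_1T(x),
\end{equation}
with $C$ independent of $\delta$ and $M$.

At $t=\eta T(x)/2$ we have $|x|\le2t/(\eta\delta)$ and $t\ge\eta\delta M/2$. By Lemma \ref{lem:dense}(ii), if $M=M(\delta,\omega)$ is large, then at this time and for every $x$,
\[ u(t,x)-\mu t+t^2/T(x)\le-\eta t+\eta t/2<0. \]
It follows that every minimizer in the definition of $w(x)$ lies in $(0,C_1T(x)]$.

Suppose that $\varphi$ is smooth and $w-\varphi$ has a local minimum at $x_0$. Let $t_0$ be a minimizer for $w(x_0)$. Then $u-(\varphi+\mu t-\Psi)$ has a local minimum at $(t_0,x_0)$. Since $t_0>0$ and $\pd_t\Psi\ge0$, we obtain
\[ \cL^N[\varphi-\Psi(t_0,\cdot)](x_0)\le\mu-\pd_t\Psi(t_0,x_0)\le\mu. \]
By \eqref{eq:Psi}, $\cL^N[\varphi](x_0)\le\mu+C\delta$, again with $C$ independent of $\delta$ and $M$. Choosing $\delta\le\eta/C$ first, and $M$ afterwards, proves the claim.

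This argument used only the Lipschitz continuity of the truncated Hamiltonian. Applied to $-u$, it gives a continuous $\tilde w\ge0$ that tends to infinity and satisfies $\cL^N[-\tilde w]\ge\lambda_-$.

\smallskip

\textbf{Step 3: Passage to the limit.} Since $\zeta_\kappa(\lambda_++w)\ge\lambda_+$, the function $\lambda_++w$ is a supersolution of \eqref{eq:vk}. Likewise, $\lambda_--\tilde w$ is a subsolution. As $v_\kappa$ is bounded, comparison in large balls yields
\[ \lambda_--\tilde w\le v_\kappa\le\lambda_++w\quad\text{for all }\kappa. \]
Thus the invariant event $\{\sup_\kappa|v_\kappa(0)|<\infty\}$ has probability one. On this event, the iterated monotone limit
\[ v=\lim_{\kappa_2\downarrow0}\lim_{\kappa_1\downarrow0}v_\kappa \]
exists locally uniformly. Put $v=0$ off the event. Then $v$ is stationary and $K$-Lipschitz. Almost surely, $\cL_\theta[v]=\cL^N[v]=\zeta(v)\in[\lambda_-,\lambda_+]$ by stability, and $v\in\mathcal S$ by Lemma \ref{lem:dense}(i). This proves \eqref{eq:approx}.

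If $A$ is the identity, then $\Delta v$ is bounded, so $Dv$ is locally H\"older continuous, and $v\in\Con^2$ by Schauder theory. Finally, \eqref{eq:infsup} follows from Lemma \ref{lem:test} and from \eqref{eq:approx} with rational $\lambda_\pm$. \qed

\section{The characterization in one dimension}

\subsection{Plateaus preserve quasiconvexity}

The first lemma adapts the ordering argument for stationary solutions used in \cite{KY24}.

\begin{lemma}\label{lem:three}
Let $d=1$ and suppose that $\ol H$ is not quasiconvex. Then there are nonrandom $\lambda\in\R$ and $\eta,K>0$ with the following property. Almost surely, there are $f_1<f_2<f_3$ in $\Con^1(\R)$, bounded in absolute value by $K$, such that
\[ f_i'+H(f_i,x)\le\lambda-2\eta\quad(i=1,3)\qquad\text{and}\qquad f_2'+H(f_2,x)\ge\lambda+2\eta. \]
\end{lemma}

\begin{proof}
Choose $\theta_1<\theta_2<\theta_3$, $\lambda$ and $\eta>0$ with $\ol H(\theta_1),\ol H(\theta_3)<\lambda-2\eta$ and $\ol H(\theta_2)>\lambda+2\eta$. Theorem \ref{thm:infsup} gives $v_i\in\Con^2(\R)\cap\mathcal S$ such that the functions $f_i=\theta_i+v_i'$ satisfy the bound and the differential inequalities. Moreover, $x^{-1}\int_0^xf_i\to\theta_i$ as $x\to\pm\infty$.

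For $i=1,3$, the derivative of $f_2-f_i$ is positive at each of its zeros. If $f_2(x_0)\le f_1(x_0)$ for some $x_0$, then $f_2<f_1$ on $(-\infty,x_0)$, which contradicts $\theta_2>\theta_1$. If $f_2(x_0)\ge f_3(x_0)$, then $f_2>f_3$ on $(x_0,\infty)$, which contradicts $\theta_2<\theta_3$.
\end{proof}

\begin{lemma}\label{lem:short}
Let $G\in\Con(\R)$ be quasiconvex and coercive, and let $U$ be a function on an interval $I$ with $\min G+U\le\lambda$. Suppose that $f_1<f_2<f_3$ belong to $\Con^1(I)$, are bounded in absolute value by $K$, and satisfy
\[ f_i'+G(f_i)+U\le\lambda-\eta\quad(i=1,3)\qquad\text{and}\qquad f_2'+G(f_2)+U\ge\lambda+\eta. \]
Then $|I|\le2K/\eta$.
\end{lemma}

\begin{proof}
Let $p_*$ be a minimizer of $G$. Wherever $f_2=p_*$, we have $f_2'\ge\eta$. Hence $I$ splits into two possibly empty intervals, with $f_2\le p_*$ on the first and $f_2\ge p_*$ on the second. On the first, quasiconvexity gives $G(f_2)\le G(f_1)$, so $(f_2-f_1)'\ge2\eta$. On the second, $G(f_2)\le G(f_3)$, so $(f_3-f_2)'\le-2\eta$. Both differences take values in $(0,2K]$. Each interval therefore has length at most $K/\eta$.
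\end{proof}

\begin{proof}[Proof of (a)$\Rightarrow$(b) in Theorem \ref{thm:1d}]
Let $c\in X$ be a constant function and put $G=\cH(\cdot,c)$. By continuity, $G$ is quasiconvex and coercive. Suppose that $\ol H$ is not quasiconvex, and apply Lemma \ref{lem:three}. Fix a compact interval $I$ with $|I|>2K/\eta$.

The inequality $|H(p,x)-G(p)|<\eta$ holds on $[-K,K]\times I$ for all realizations in a neighborhood of $c$ in $X$, and hence with positive probability. On this event, the differential inequalities of Lemma \ref{lem:short} hold on $I$ with $U=0$. If $\min G>\lambda$, then $f_1'<-\eta$ on $I$, which contradicts $|f_1|\le K$. If $\min G\le\lambda$, then Lemma \ref{lem:short} contradicts the choice of $I$.
\end{proof}

Clearly (b) implies (c) and (d). It remains to construct examples when (a) fails.

\subsection{Media without plateaus}

Let $H_0$ be admissible, and let $\kappa\in(0,1)$ and $r>0$. By \eqref{eq:kernel} and \eqref{eq:H}, the bounded function $w=\kappa\,k_r*H_0(\theta,\cdot)$ satisfies
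\begin{equation}\label{eq:avg}
\big|\Delta w+\kappa H_0(\theta+Dw,x)-\kappa\,\rho_r*H_0(\theta,\cdot)(x)\big|\le C\kappa^2,
\end{equation}
where $C$ is nonrandom and independent of $\kappa$.

\begin{proposition}\label{prop:pointwise}
Let $d\ge1$ and suppose that \eqref{eq:P} fails. Then some quasiconvex Hamiltonian of the form $\cH(p,V(x))$ loses quasiconvexity.
\end{proposition}

\begin{proof}
By stationarity and continuity, there are $h,L>0$ such that, almost surely, $V$ has oscillation at least $h$ on every closed ball of radius $L$. The function $b=\sin(2\pi V/h)$ then takes both values $\pm1$ on every such ball. Since $b$ is Lipschitz, for $r=L+1$ there is a nonrandom $m>0$ with $\rho_r*b_\pm\ge m$ everywhere. Define
\[ H_0(p,x)=\max\big\{\min\{0,b(x)p_1\},\ |p|^2-4\big\}. \]
The first entry is monotone in $p_1$, so $H_0$ is quasiconvex. We have $H_0(0,\cdot)=0$ and $H_0(\pm e_1,\cdot)=-b_\mp$. For $H=\kappa H_0$, Lemma \ref{lem:test} and \eqref{eq:avg} give $H^-(0)\ge0$ and $H^+(\pm e_1)\le-\kappa m+C\kappa^2$. The last quantity is negative for small $\kappa$.
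\end{proof}

This proves (c)$\Rightarrow$(a). The separable examples come from the next lemma.

\begin{lemma}\label{lem:well}
Let $d=1$ and let $W$ be stationary, with $W$, $W'$ and the Lipschitz constant of $W'$ bounded by a nonrandom constant. Suppose that there are $c_1<c_2<c_3$ and $h,m,r>0$ such that, almost surely and everywhere on $\R$,
\[ \rho_r*\one_{\{|W-c_i|\le h\}}\ge2m\quad(i=1,3)\qquad\text{and}\qquad\rho_r*\one_{\{|W-c_2|<2h\}}\le m. \]
Then $G(p)+W'(x)$ loses quasiconvexity for some smooth quasiconvex $G$.
\end{lemma}

\begin{proof}
Let $P=2h+\max_i|c_i|+\sup|W|$. Choose a smooth even $G_0$ that is nondecreasing on $[0,\infty)$, equals $-1$ on $[0,h]$, vanishes on $[2h,P]$, and equals $p^2$ for large $p$. For $H_0(p,x)=G_0(p-W(x))$, we have
\[ \rho_r*H_0(c_i,\cdot)\le-2m\quad(i=1,3)\qquad\text{and}\qquad\rho_r*H_0(c_2,\cdot)\ge-m. \]
Let $w_i$ be the function in \eqref{eq:avg} for the slope $c_i$, and set
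\[ G=\kappa G_0,\qquad\theta_i=c_i-\E W,\qquad\tilde w_i(x)=w_i(x)-\int_0^x(W-\E W). \]
Then $\tilde w_i\in\mathcal S$ by the ergodic theorem, and
\[ \tilde w_i''+G(\theta_i+\tilde w_i')+W'=w_i''+\kappa H_0(c_i+w_i',x). \]
By Lemma \ref{lem:test} and \eqref{eq:avg}, $H^+(\theta_i)\le-2\kappa m+C\kappa^2$ for $i=1,3$, while $H^-(\theta_2)\ge-\kappa m-C\kappa^2$. It remains to take $\kappa$ small.
\end{proof}

\begin{proof}[Proof of (d)$\Rightarrow$(a) in Theorem \ref{thm:1d}]
Suppose that $X$ contains no constant function. Let $\varphi$ be the standard Gaussian density, and put $\psi_U=U*\varphi'$ for $U\in X$. Each $\psi_U$ is real analytic. Both $\psi_U$ and $\psi_U'$ depend continuously on $U$, locally uniformly in $x$.

Each $\psi_U$ takes both signs. Otherwise $U*\varphi$ would be bounded and monotone. A limit point $\tilde U\in X$ of $U(n+\cdot)$ as $n\to\infty$ would then make $\tilde U*\varphi$ constant. The Fourier transform of $\tilde U$ would be supported at $0$, so the bounded function $\tilde U$ would be constant.

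By compactness, there is an $r$ such that every $\psi_U$ takes both signs on $(-r,r)$. The maps $U\mapsto\int\rho_r\one_{\{\pm\psi_U>\delta\}}$ are lower semicontinuous, and they increase to positive limits as $\delta\downarrow0$. By compactness again, there is an $m>0$ such that both are at least $2m$ on $X$ for all small $\delta$.

The maps $U\mapsto\int\rho_r\one_{\{|\psi_U|\le\delta\}}$ are upper semicontinuous. They decrease to zero as $\delta\downarrow0$, because the zeros of $\psi_U$ are isolated. By Dini's theorem, they are at most $m$ on $X$ for all small $\delta$.

Fix such a $\delta$ and a smooth bounded $\chi$ with $\chi(s)=\pm1$ for $\pm s\ge1$. Since $X$ is translation invariant, $W=\chi(\psi_V/\delta)$ satisfies the hypotheses of Lemma \ref{lem:well} with $(c_1,c_2,c_3)=(-1,0,1)$ and $h=1/4$. Finally, $W'(x)=\mathcal W(V(x+\cdot))$ for the continuous functional $\mathcal W(U)=\delta^{-1}\chi'(\psi_U(0)/\delta)\psi_U'(0)$. Hence (d) fails.
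\end{proof}

\begin{proof}[Proof of the last assertion of Theorem \ref{thm:1d}]
Let $W$ be the periodic primitive of $V-\E V$ with mean zero. Put $c_1=\min W$ and $c_3=\max W$, so that $c_1<c_3$. Since $W'$ is Lipschitz and vanishes at the extrema, the sets $\{|W-c_i|\le h\}$, $i=1,3$, have density at least $c\sqrt h$ for small $h$.

The interval $(c_1,c_3)$ contains at least $c'/h$ disjoint open intervals of length $4h$. The midpoint $c_2$ of one of them is therefore such that $\{|W-c_2|<2h\}$ has density at most $h/c'$. Fix $h$ with $c\sqrt h>4h/c'$. As $r\to\infty$, the convolution of $\rho_r$ with a bounded periodic function converges uniformly to the mean of that function. So Lemma \ref{lem:well} applies with $m=2h/c'$. Adding the constant $\E V$ to the Hamiltonian does not affect \eqref{eq:loss}.
\end{proof}

\begin{remark}\label{rem:frozen}
The functional $\mathcal W$ in (d) cannot be dispensed with. Let $Z$ be the piecewise linear interpolation of independent fair $\{0,1\}$-valued variables indexed by $\mathbb Z$. Let $V$ be a uniform random translate of $\cos(2\pi x)+4Z(x)$. Then \eqref{eq:P} fails, but no Hamiltonian $G(p)+V(x)$ loses quasiconvexity.

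Indeed, suppose that one did, and apply Lemma \ref{lem:three}. There are arbitrarily long intervals on which $V\ge3$, so the boundedness of $f_1$ forces $\min G+3\le\lambda$. There are also arbitrarily long intervals on which $V\le1$, and these contradict Lemma \ref{lem:short} with $U=V$.
\end{remark}

\section{The construction in higher dimensions}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
Appendix \ref{app:NH} shows that the potentials in (a)--(c) have no highways in some direction. We prove the first assertion.

The hypothesis and the conclusion are invariant under rotations and under $V\mapsto cV+c'$ with $c>0$. (For the conclusion, replace $G(p)$ by $cG(p/c)$.) So we assume that $e=e_1$, $\E V=0$ and $|V|\le1$. Set
\[ m=\tfrac14\E|V|\in(0,\tfrac14],\qquad\delta=\frac m{20},\qquad g(s)=\min\{s,s/2\}=\tfrac34s-\tfrac14|s|,\qquad F=g(-V)+m. \]
Then $\E F=0$ and $|F|\le2$. At every point that is not $(\ell,\delta)$-atypical, $|V_\ell|\le\delta$ and $|F_\ell|\le\delta$.

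Let $R$ correspond to $\delta$ in the definition of no highways. Put $n=c_0/\delta$ and $M=1+n+3Rn^3$, and choose $\ell\ge1$ such that \eqref{eq:NH} holds. Define
\[ r=n\ell,\qquad K=n^2\ell,\qquad r'=3Rn^3\ell, \]
so that $r+r'<M\ell$. From now on we work on the event in \eqref{eq:NH}. All constants below are nonrandom.

\smallskip

\textbf{Step 1: A correction for the atypical region.} Let $\Phi(x)$ be the supremum in \eqref{eq:NH} over paths that start at $x$. Taking $T=0$ shows that $\Phi\ge0$. Moving from $x$ to $y$ in a very short time shows that $\Phi(x)\ge\Phi(y)-R|x-y|$. In particular, $\Phi$ is finite everywhere. Starting with a straight segment gives
\[ \Phi(x)\ge\int_0^t(\one_\cB(x+se_1)-\delta)\,ds+\Phi(x+te_1). \]
Therefore
\begin{equation}\label{eq:Phi}
\Phi\ge0,\qquad|D\Phi|\le R,\qquad\pd_1\Phi\le\delta-\one_\cB\quad\text{a.e.}
\end{equation}

\smallskip

\textbf{Step 2: A test function for the almost inviscid regime.} The function
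\begin{equation}\label{eq:psi0}
\psi_0(x)=-\int_0^\ell(1-s/\ell)F(x+se_1)\,ds
\end{equation}
is bounded and Lipschitz, and $\pd_1\psi_0=F-F_\ell$. Since $F_\ell\le\delta+2\cdot\one_\cB$, \eqref{eq:Phi} gives $\pd_1(\psi_0-2\Phi)\ge F-3\delta$. Mollify $\psi_0-2\Phi$ on a small nonrandom scale. As $F$ is Lipschitz, this produces a smooth $\psi$ that is bounded above and satisfies
\begin{equation}\label{eq:psi}
\pd_1\psi\ge g(-V)+m-4\delta,\qquad|D\psi|+|\Delta\psi|\le C_1
\end{equation}
for some $C_1\ge1$.

\smallskip

\textbf{Step 3: A test function for the strongly viscous regime.} Let $\cB_0$ be the closed $r$-neighborhood of the set of atypical points. Formula \eqref{eq:psi0}, with $V$ in place of $F$, shows that $V-V_\ell$ is the $x_1$-derivative of a function bounded by $\ell$. Hence $|\rho_r*(V-V_\ell)|\le c_0\ell/r=\delta$, and so $\rho_r*V\le2\delta+\one_{\cB_0}$. Define
\[ \phi=k_r*V+3K\,\rho_{r'}*\Phi. \]
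This function is of class $\Con^2$ and bounded below. We have
\[ |D(k_r*V)|\le c_0r=\delta K\qquad\text{and}\qquad3K|\Delta(\rho_{r'}*\Phi)|\le3Kc_0R/r'=\delta. \]
Moreover, $\cB$ contains the $r'$-neighborhood of $\cB_0$. Thus \eqref{eq:kernel} and \eqref{eq:Phi} give
\begin{equation}\label{eq:phi}
\Delta\phi+V\le3\delta+\one_{\cB_0},\qquad\frac{\pd_1\phi}K\le4\delta-3\cdot\one_{\cB_0},\qquad|D\phi|\le4RK.
\end{equation}

\smallskip

\textbf{Step 4: Three collinear slopes.} Put $\kappa=\delta/C_1$ and $\kappa'=\delta\kappa/3$, so that $\kappa'<\kappa<K$. For a large $N$ to be chosen, define $q(p)=Np_1/p_2$ on $\{p_2>0\}$, and let
\[ \theta_1=\kappa'(-3e_1+Ne_2),\qquad\theta_3=K(-10\delta e_1+Ne_2). \]
Let $\theta_2$ be the point of $[\theta_1,\theta_3]$ whose second coordinate is $\kappa N$. Then $q(\theta_1)=-3$ and $q(\theta_3)=-10\delta$. The number $q(\theta_2)$ does not depend on $N$. It is a convex combination of $-3$ and $-10\delta$ in which $-3$ has weight at most $\kappa'/\kappa=\delta/3$. So $q(\theta_2)\ge-11\delta$. We also have
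\[ q(\theta_2+\kappa D\psi)=\frac{q(\theta_2)+\pd_1\psi}{1+\pd_2\psi/N},\qquad q(\theta_3+D\phi)=\frac{-10\delta+\pd_1\phi/K}{1+\pd_2\phi/(NK)}. \]
Since $D\psi$ and $D\phi$ are bounded, we can fix $N$ so large that both denominators are at least $1/2$ and each fraction is within $\delta$ of its numerator. By \eqref{eq:psi}, \eqref{eq:phi} and $m=20\delta$,
\begin{equation}\label{eq:q}
q(\theta_2+\kappa D\psi)\ge g(-V)+4\delta,\qquad q(\theta_3+D\phi)\le-5\delta-3\cdot\one_{\cB_0}.
\end{equation}
Put $a=\kappa'N/2$. The point $\theta_1$ and all values of $\theta_2+\kappa D\psi$ and $\theta_3+D\phi$ lie in a nonrandom compact convex set $S\subset\{p_2\ge2a\}$.

\smallskip

\textbf{Step 5: The Hamiltonian.} Let $J:\R\to(-4,4)$ be an increasing Lipschitz bijection with $J(s)=\max\{s,2s\}=g^{-1}(s)$ on $[-3,3/2]$. Define
\[ G(p)=\max\left\{J\left(\frac{Np_1}{\max\{p_2,a\}}\right),\ -4+\frac8{a^2}\dist(p,S)^2\right\}. \]
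Then $G=J\circ q$ on $S$. The first entry is locally Lipschitz and takes values in $(-4,4)$. The second entry is convex, grows quadratically, and is at least $4$ on $\{p_2\le a\}$. Hence $G$ is admissible with $\gamma=2$.

For $s\le-4$, the set $\{G\le s\}$ is empty. For $s\ge4$, it is a sublevel set of the second entry. For $-4<s<4$, it is the intersection of such a sublevel set with the half-space $\{Np_1\le J^{-1}(s)p_2\}$. So $G$ is quasiconvex.

Let $H=G+V$. We have $\cL_{\theta_1}[0]=-3+V\le-2$. Next, $J(g(-V)+4\delta)\ge-V+4\delta$, because $g(-V)\in[-1,1/2]$ and $J$ has slope at least $1$ on $[-3,3/2]$. Together with \eqref{eq:psi} and \eqref{eq:q}, this gives
\[ \cL_{\theta_2}[\kappa\psi]\ge-\delta+(-V+4\delta)+V=3\delta. \]
Finally, by \eqref{eq:phi} and \eqref{eq:q}, $\cL_{\theta_3}[\phi]$ is at most $3\delta-5\delta$ off $\cB_0$, and at most $3\delta+1-3$ on $\cB_0$. Since $\psi$ is bounded above and $\phi$ is bounded below, Lemma \ref{lem:test} yields
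\[ H^+(\theta_1)\le-2,\qquad H^-(\theta_2)\ge3\delta,\qquad H^+(\theta_3)\le-2\delta. \]
This proves \eqref{eq:loss}.
\end{proof}

The last proof uses a concave ridge along a long tube, as in \cite{Zil,FS}.

\begin{proof}[Proof of Proposition \ref{prop:cyl}]
The test function $0$ gives $H^+(\theta)\le G(\theta)+V^*$. For the lower bound, note that $\{G<G(\theta)\}$ is an open convex set that does not contain $\theta$. Hence $G\ge G(\theta)$ on some hyperplane $\theta+e^\perp$. Choose $M$ such that $G(\theta+p)\ge G(\theta)+2\sup|V|$ when $|p|=M$. Given $\eta>0$, we have $G(\theta+p)\ge G(\theta)-\eta$ whenever $|p|\le M$ and $p$ is orthogonal to a unit vector $e'$ that is sufficiently close to $e$.

Let $\mathsf L$ be a line with such a direction $e'$ on whose $r$-neighborhood $V\ge V^*-1/r$. Let $\chi$ be a smooth convex function on $[0,\infty)$ that vanishes near $0$ and satisfies $\chi'=M$ on $[1,\infty)$. Put $w(x)=-r\chi(\dist(x,\mathsf L)/r)$. Then $w\le0$, $Dw\perp e'$, $|Dw|\le M$ and $|\Delta w|\le C/r$. Outside the $r$-neighborhood of $\mathsf L$, we have $|Dw|=M$. Therefore
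\[ \cL_\theta[w]\ge G(\theta)+V^*-\eta-(C+1)/r\quad\text{on }\R^d. \]
Apply Lemma \ref{lem:test}, and let $r\to\infty$ and $\eta\downarrow0$.
\end{proof}

\appendix

\section{A Lipschitz estimate}

The following is a global version of the estimate of Armstrong and Tran \cite{AT}. The proof uses their device of weighting the two viscosity inequalities differently.

\begin{lemma}\label{lem:lip}
There is a $K$, depending only on $\theta$, $\Lambda$ and the constants in \eqref{eq:H}, with the following property. Let $\zeta$ be Lipschitz with $\zeta'\ge\kappa>0$, and let $N$ be such that $H\le N$ for $|p|\le|\theta|+K+1$. Then $\cL^N[v]=\zeta(v)$ has a unique bounded continuous solution on $\R^d$, and this solution is $K$-Lipschitz.
\end{lemma}

\begin{proof}
Since $\Sigma$ and $\min\{H,N\}$ are bounded and Lipschitz, comparison and existence are standard \cite[Sections 3--5]{CIL}. Comparison with constants gives $|\zeta(v)|\le C_0$.

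Suppose that $\mu=\sup_{x,y}\{v(x)-v(y)-K|x-y|\}>0$. For small $\delta>0$, the function
\[ v(x)-\delta\sqrt{1+|x|^2}-v(y)-K|x-y| \]
has a maximum point $(x,y)$ with $v(x)-v(y)\ge\mu/2$. Put $r=|x-y|>0$ and $p=\theta+K(x-y)/r$. By \cite[Theorem 3.2]{CIL}, there are symmetric matrices $Y,Z$ such that
\begin{gather*}
\begin{pmatrix}Y&0\\0&-Z\end{pmatrix}\le\frac{3K}r\begin{pmatrix}I&-I\\-I&I\end{pmatrix},\\
\zeta(v(x))\le\tr(A(x)Y)+H(p,x)+C\delta,\qquad\zeta(v(y))\ge\tr(A(y)Z)+H(p,y),
\end{gather*}
with $C$ independent of $\delta$. Let $\nu=2\beta/\alpha$ and $s=\sqrt{1+\nu r}$. The matrix inequality gives
\[ \tr(A(x)Y)-s^2\tr(A(y)Z)\le\frac{3K}r|\Sigma(x)-s\Sigma(y)|^2\le3K\Lambda^2(1+\nu)^2r. \]
Also, $s^2\zeta(v(y))-\zeta(v(x))\le\nu rC_0-\kappa\mu/2$. Multiply the second viscosity inequality by $s^2$, combine it with the first, and take $\delta$ so small that $C\delta\le\kappa\mu/2$. We obtain
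\[ s^2H(p,y)-H(p,x)\le\big(3K\Lambda^2(1+\nu)^2+\nu C_0\big)r. \]
By \eqref{eq:H}, the left-hand side is at least $(\beta|p|^\gamma-\nu/\alpha-\beta)r$. Since $|p|\ge K-|\theta|$ and $\gamma>1$, this is impossible for large $K$.
\end{proof}

\section{Potentials without highways}\label{app:NH}

Let $d_\cB(x,y)$ be the infimum, over Lipschitz paths from $x$ to $y$, of the length of the part of the path outside $\cB$. Fix $\delta\in(0,1)$ and $M\ge1$. It suffices to find $\ell\ge1$ such that, almost surely,
\begin{equation}\label{eq:fpp}
d_\cB(0,y)\ge(1-\delta)\,y\cdot e-C(\omega)\quad\text{for all }y\in\R^d.
\end{equation}
Indeed, given a path $z$, let $E=\int_0^T|\dot z-e|$. Then $z(T)\cdot e\ge T-E$ and $d_\cB(0,z(T))\le T-\int_0^T\one_\cB(z)+E$. So \eqref{eq:fpp} gives $\int_0^T\one_\cB(z)\le\delta T+2E+C(\omega)$, which is \eqref{eq:NH} with $R=2$. Below, $F$ stands for either $V$ or $|V-\E V|$.

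\smallskip

\textbf{(a) Almost periodic potentials.} Both choices of $F$ are uniform limits of trigonometric polynomials. Choose $e$ orthogonal to none of the countably many nonzero frequencies that occur. Then $F_\ell\to\E F$ uniformly. Hence $\cB$ is empty for large $\ell$, and \eqref{eq:fpp} holds.

\smallskip

\textbf{(b) Laminar potentials.} The set $\cB$ is invariant under translations by $e^\perp$. Therefore, for $y\cdot e>0$,
\[ d_\cB(0,y)\ge|\{t\in[0,y\cdot e]:te\notin\cB\}|. \]
By Birkhoff's theorem, $\int_0^t(F(se)-\E F)\,ds=o(|t|)$ almost surely as $t\to\pm\infty$. It follows that $\sup_{|x|\le M\ell}|F_\ell(x)-\E F|\to0$ as $\ell\to\infty$, so $\P(0\in\cB)<\delta$ for large $\ell$. A second application of Birkhoff's theorem gives \eqref{eq:fpp}.

\smallskip

\textbf{(c) Finite range of dependence.} We use a Peierls argument, with any $e$. Suppose that the restrictions of $V$ to sets at distance at least $R_0$ are independent. Let $\ell\ge\max\{1,R_0\}$ and $s=M\ell$. Partition $\R^d$ into cubes of diameter $s/2$. Call a cube \emph{bad} if there is an atypical point within distance $2s$ of it.

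Split the integral defining $F_\ell(x)$ into even and odd blocks of length $R_0$. Hoeffding's inequality gives $\P(|F_\ell(x)-\E F|\ge\delta/2)\le Ce^{-c\ell}$. The Lipschitz constant of $F_\ell$ is bounded uniformly in $\ell$. A union bound over a net therefore shows that each cube is bad with probability at most $\pi_\ell=C\ell^de^{-c\ell}$, which tends to zero. Whether a cube is bad depends only on the values of $V$ within distance $3s$ of it. So any $j$ distinct cubes are all bad with probability at most $\pi_\ell^{j/C_d}$ for large $\ell$, where $C_d$ depends only on $d$.

A \emph{chain} is a sequence of distinct cubes that starts with the cube containing $0$ and in which consecutive cubes are at distance at most $s$. After enlarging $C_d$, there are at most $C_d^j$ chains of length $j$. The probability that one of them contains at least $\delta j$ bad cubes is at most $(2C_d)^j\pi_\ell^{\delta j/C_d}$. Fix $\ell$ so large that this is summable in $j$. By the Borel-Cantelli lemma, almost surely every sufficiently long chain has a fraction of bad cubes less than $\delta$.

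Consider a path from $0$ to $y$, and put $x_0=0$. As long as $|y-x_i|>s$, let $x_{i+1}$ be the last point of the path at distance $s$ from $x_i$. These points are at mutual distance at least $s$. The procedure thus stops at some index $j\ge|y|/s-1$, and the cubes containing $x_0,\dots,x_{j-1}$ form a chain. If the cube containing $x_i$ is not bad, then the ball of radius $s$ about $x_i$ does not meet $\cB$. In that case the part of the path between $x_i$ and $x_{i+1}$ has length at least $s$ outside $\cB$. Hence $d_\cB(0,y)\ge(1-\delta)(|y|-s)$ for all large $|y|$, and \eqref{eq:fpp} follows. \qed

\begin{thebibliography}{KRV06}

\bibitem[AS13]{AS} S.~N. Armstrong and P.~E. Souganidis, \emph{Stochastic homogenization of level-set convex Hamilton-Jacobi equations}, Int. Math. Res. Not. (2013), 3420--3449.

\bibitem[AT15]{AT} S.~N. Armstrong and H.~V. Tran, \emph{Viscosity solutions of general viscous Hamilton-Jacobi equations}, Math. Ann. 361 (2015), 647--687.

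\bibitem[CS17]{CS} P. Cardaliaguet and P.~E. Souganidis, \emph{On the existence of correctors for the stochastic homogenization of viscous Hamilton-Jacobi equations}, C. R. Math. Acad. Sci. Paris 355 (2017), 786--794.

\bibitem[CIL92]{CIL} M.~G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem[Dav19]{D19} A. Davini, \emph{Existence and uniqueness of solutions to parabolic equations with superlinear Hamiltonians}, Commun. Contemp. Math. 21 (2019); arXiv:1608.04043.

\bibitem[Dav23]{Dav23} A. Davini, \emph{Stochastic homogenization of nondegenerate viscous HJ equations in 1d}, arXiv:2306.12145.

\bibitem[Dav24]{Dav24} A. Davini, \emph{Stochastic homogenization of quasiconvex degenerate viscous HJ equations in 1d}, arXiv:2402.17795.

\bibitem[DK17]{DK17} A. Davini and E. Kosygina, \emph{Homogenization of viscous and non-viscous HJ equations: a remark and an application}, Calc. Var. Partial Differential Equations 56 (2017), Art. 95.

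\bibitem[DS09]{DS09} A. Davini and A. Siconolfi, \emph{Exact and approximate correctors for stochastic Hamiltonians: the 1-dimensional case}, Math. Ann. 345 (2009), 749--782.

\bibitem[DS12]{DS12} A. Davini and A. Siconolfi, \emph{Weak KAM theory topics in the stationary ergodic setting}, Calc. Var. Partial Differential Equations 44 (2012); arXiv:0907.5334.

\bibitem[FS17]{FS} W.~M. Feldman and P.~E. Souganidis, \emph{Homogenization and non-homogenization of certain non-convex Hamilton-Jacobi equations}, J. Math. Pures Appl. 108 (2017), 751--782.

\bibitem[Ibr56]{Ibr} I.~A. Ibragimov, \emph{On the composition of unimodal distributions}, Theory Probab. Appl. 1 (1956), 255--260.

\bibitem[Jin26]{Jin} G. Jin, \emph{Adding viscosity can destroy stochastic homogenization of quasiconvex Hamilton-Jacobi equations}, arXiv:2612.01450.

\bibitem[KRV06]{KRV} E. Kosygina, F. Rezakhanlou and S.~R.~S. Varadhan, \emph{Stochastic homogenization of Hamilton-Jacobi-Bellman equations}, Comm. Pure Appl. Math. 59 (2006), 1489--1521.

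\bibitem[KY23]{KY23} E. Kosygina and A. Yilmaz, \emph{Loss of quasiconvexity in the periodic homogenization of viscous Hamilton-Jacobi equations}, arXiv:2309.09343, version of September 2023.

\bibitem[KY24]{KY24} E. Kosygina and A. Yilmaz, \emph{Homogenization of nonconvex viscous Hamilton-Jacobi equations in stationary ergodic media in one dimension}, arXiv:2403.15963.

\bibitem[LS03]{LS03} P.-L. Lions and P.~E. Souganidis, \emph{Correctors for the homogenization of Hamilton-Jacobi equations in the stationary ergodic setting}, Comm. Pure Appl. Math. 56 (2003), 1501--1524.

\bibitem[LS05]{LS05} P.-L. Lions and P.~E. Souganidis, \emph{Homogenization of ``viscous'' Hamilton-Jacobi equations in stationary ergodic media}, Comm. Partial Differential Equations 30 (2005), 335--375.

\bibitem[LS10]{LS10} P.-L. Lions and P.~E. Souganidis, \emph{Stochastic homogenization of Hamilton-Jacobi and ``viscous''-Hamilton-Jacobi equations with convex nonlinearities---revisited}, Commun. Math. Sci. 8 (2010), 627--637.

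\bibitem[Loy62]{Loy} R.~M. Loynes, \emph{The stability of a queue with non-independent inter-arrival and service times}, Proc. Cambridge Philos. Soc. 58 (1962), 497--520.

\bibitem[Yil21]{Y21} A. Yilmaz, \emph{Stochastic homogenization of a class of quasiconvex viscous Hamilton-Jacobi equations in one space dimension}, J. Differential Equations 300 (2021); arXiv:2010.01719.

\bibitem[Zil17]{Zil} B. Ziliotto, \emph{Stochastic homogenization of nonconvex Hamilton-Jacobi equations: a counterexample}, Comm. Pure Appl. Math. 70 (2017), 1798--1809.

\end{thebibliography}

\end{document}
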